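\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Cp}{{\mathbb C}_p}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cM}{\mathcal M}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\Lie}{\operatorname{Lie}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Malmquist's problem in the $p$-adic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{12H25, 30G06, 34M05, 11J81}

\begin{abstract}
We prove that a first order algebraic differential equation defined over $\Qb$ has no transcendental meromorphic solution on $\Cp$. The same is proved for systems of any order without movable singularities. For first order equations with arbitrary $p$-adic coefficients we describe all solutions with an isolated essential singularity. In particular we decide a conjecture of Yang and Hu on Yosida's equation with rational coefficients: it is true over $\Qb$ and false over $\Cp$.
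\end{abstract}

\maketitle

\section{Introduction}

Malmquist's problem asks which equations $P(z,f,f')=0$, with $P$ a polynomial, have a transcendental meromorphic solution. The aim of this paper is to treat this problem for meromorphic functions on $\Cp$.

Over $\mathbb C$ such solutions are plentiful; examples are $e^z$, $\tan z$ and $\wp(z)$. None of the corresponding power series defines a meromorphic function on $\Cp$, and it has been expected that in the $p$-adic setting transcendental solutions do not exist. We show that the answer depends on the arithmetic nature of the coefficients of $P$. The expectation is correct whenever these coefficients are algebraic numbers, and a single transcendental coefficient is enough to destroy it.

In particular value distribution theory alone cannot decide the question. We use it only to show that the equation has no movable singularities. What remains splits into a linear part and an abelian part. The first is ruled out by the $p$-adic convergence of formal normal forms, and the second by a transcendence argument.

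\subsection{Overview of previous work}
The complex theory starts with Malmquist \cite{Mal13} and with Yosida \cite{Yos33}, who considered the equation
\begin{equation}\label{yosida}
(f')^m=R(z,f),
\end{equation}
where $R$ is a rational function. For general first order equations the existence of a transcendental meromorphic solution forces the Fuchs conditions; see Eremenko \cite{Ere82}. The algebraic theory of these conditions is developed by Matsuda \cite{Mat80} in order one and by Buium \cite{Bu86} in arbitrary order.

The $p$-adic theory was initiated by Boutabaa \cite{Bo91} and pursued by Yang and Hu \cite{YH99,HY00}. They showed that if (\ref{yosida}) has a transcendental meromorphic solution on $\Cp$ then $R$ is a polynomial in $f$ of degree at most $2m$. Yang and Hu conjectured that the remaining equations have no transcendental solution either. (They allow, more generally, coefficients that grow more slowly than $f$.) The case when $R$ does not depend on $z$ is settled in the work of Boutabaa and Escassut \cite{BE00}.

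For linear equations it is known that meromorphic solutions are rational if the coefficients are in $\Qb(z)$, and that this may fail for coefficients in $\Cp(z)$; we refer to \cite{Bo97,Bo01} and to the work of B\'ezivin quoted there. So the sensitivity of {\it linear} problems to the nature of the coefficients is not new. We know of no earlier treatment of non-linear, non-autonomous equations that goes beyond necessary conditions on their shape.

The situation is summarized in the following table.

\medskip

\begin{center}
\begin{tabular}{||c|c|c|c||}\hline\hline
reference & equations & defined over & $f$ is rational\\ \hline
\cite{Bo91,YH99} & $(f')^m=R(z,f)$ & $\Cp$ & left open\\ \hline
\cite{BE00} & $(f')^m=R(f)$ & $\Cp$ & YES\\ \hline
\cite{Bo97} & linear & $\Qb$ & YES\\ \hline
this paper & $P(z,f,f')=0$ & $\Qb$ & YES\\ \hline
this paper & no movable singularities & $\Qb$ & YES\\ \hline
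this paper & $(f')^2=R(z,f)$ & $\Cp$ & NOT ALWAYS\\ \hline
\end{tabular}
\end{center}

\medskip

None of the $p$-adic results just reviewed is used below. Our proofs rely on the convergence theorem of Sibuya and Sperber \cite{SS81}, on Buium's descent theorem \cite{Bu86}, and on the method of Bertrand's theorem \cite{Ber76} on $p$-adic values of Eisenstein series.

\subsection{Framework and results of this paper}
By a {\bf meromorphic function} on $\Cp$ we understand a quotient of two everywhere convergent power series. Our main result is the following.

\begin{theorem}\label{main}
Let $P$ be a non-zero polynomial in three variables with coefficients in $\Qb$. Every meromorphic function $f$ on $\Cp$ satisfying $P(z,f,f')=0$ is a rational function.
\end{theorem}

No assumption is made on the Taylor coefficients of $f$. Neither the hypothesis on the coefficients of $P$ nor the hypothesis on the order can be removed:

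\begin{theorem}\label{sharp}
For every prime $p$ there exist a cubic polynomial $C\in\mathbb Q[y]$, a constant $\mu\in\Cp^{\times}$, and a transcendental meromorphic function $f$ on $\Cp$ such that
\begin{equation}\label{counter}
(z^2-4)(f')^2=\mu\cdot C(f).
\end{equation}
The function $f$ also satisfies a non-trivial second order algebraic differential equation with coefficients in $\mathbb Q$.
\end{theorem}

Theorem \ref{main} is local in nature. Put $t=1/z$. We will consider three differential fields
$$k\subset\cK\subset\cM.$$
Here $\cM$ consists of the germs of meromorphic functions of some root of $t$ on a {\it punctured} neighborhood of $t=0$. The field $\cK$ consists of the germs without essential singularity. The field $k$ consists of the differentially algebraic Puiseux series over $\Qb$; it contains the algebraic closure of $\Qb(z)$. We will prove that a solution in $\cM$ of a first order equation over $k$ belongs to $\cK$; see Theorem \ref{local}.

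This will be deduced from a statement valid in any order. A {\bf system without movable singularities} is, as in \cite{Bu86}, a smooth projective variety together with an everywhere regular lift of the derivation of the ground field. Linear systems, matrix Riccati equations and logarithmic derivative equations on abelian varieties are examples.

\begin{theorem}\label{fuchs}
Every solution in $\cM$ of a system without movable singularities over $k$ is defined over $\cK$.
\end{theorem}

Finally, for first order equations over $\cK$, we show that essential singularities have exactly two sources: Riccati equations and Tate's elliptic functions; see Theorem \ref{classif} and Proposition \ref{riccati}. Our methods do not apply to general equations of order at least two, and in particular not to the Painlev\'e equations.

\subsection{Notation and conventions}
We fix a prime $p$, which may be $2$, and an embedding $\Qb\subset\Cp$. The symbol $|\ |$ denotes the $p$-adic absolute value, and `analytic' means rigid analytic. We write $\Gm$ for the analytic multiplicative group over $\Cp$. Varieties are irreducible. The {\bf house} of an algebraic number is the largest complex absolute value of its conjugates. We denote by $\delta$ the derivation $t\,d/dt$.

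\subsection{Leitfaden}
Section 2 introduces the fields $k,\cK,\cM$ and states the results we quote. In Section 3 we prove Theorem \ref{fuchs}, first for projective spaces, then for abelian varieties, then in general. Section 4 deals with first order equations. Section 5 contains the two constructions of solutions with an essential singularity.

\section{Preliminaries}

\subsection{Germs at an isolated singularity}
We refer to \cite{Ch09} for the elementary function theory used here. Let $\cO$ be the domain of all series $f=\sum_{n\in\mathbb Z}a_nt^n$ over $\Cp$ that converge on some punctured disc $0<|t|\leq\rho$. Let $\cM_1$ be its fraction field. Let $\cK_1\subset\cO$ be the field of those series for which $a_n=0$ for $n\ll0$. For $0<r\leq\rho$ set
$$|f|_r:=\max_n|a_n|r^n.$$
This is multiplicative in $f$, hence extends to quotients. For $f\in\cO$ the function $\log|f|_r$ is convex in $\log r$. For a vector $x=(x_j)$ we set $|x|_r:=\max_j|x_j|_r$.

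On a punctured disc, or on $\Gm$, consider a family of points $a$ with only finitely many members in each closed annulus. Such a family is the divisor of zeros of the convergent product
$$\prod_{|a|\leq1}(1-a/t)\prod_{|a|>1}(1-t/a).$$
So an analytic map from one of these spaces to $\mathbb P^N$ is given by a vector of analytic functions without common zero. For the same reason a point of $\mathbb P^N(\cM_1)$ is the same as a germ of an analytic map from a punctured disc to $\mathbb P^N$.

\begin{lemma}\label{basic}
For $f\in\cM_1$ the following hold.

1) $|\delta f|_r\leq|f|_r$ for all small $r$.

2) If $f$ has no poles near $0$ and $|f|_r\leq r^{-N}$ for some $N$ and all small $r$, then $f\in\cK_1$.

3) If $f$ has neither zeros nor poles near $0$ then $f\in\cK_1$.

4) If $\delta f\in\Cp$ then $f\in\Cp$.
\end{lemma}

Here and below `near $0$' means `on some punctured disc.'

\medskip

{\it Proof}. Assertion (1) is clear for $f\in\cO$ and follows in general from the quotient rule. In (2) we have $f\in\cO$ and $|a_n|r^n\leq r^{-N}$ for small $r$, so $a_n=0$ for $n<-N$. In (3) the Newton polygon shows that $|f|_r=|a_n|r^n$ for a fixed $n$ and all small $r$, so (2) applies. For (4) expand $f$ in a Laurent series on an annulus free of poles. The constant term of $\delta f$ is $0$, so $\delta f=0$. Thus $f$ is constant on the annulus, hence everywhere.\qed

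\begin{definition}
Let $\cM_e$ and $\cK_e$ be the fields defined as above with $t^{1/e}$ in place of $t$, and set $\cM:=\bigcup_e\cM_e$, $\cK:=\bigcup_e\cK_e$. An element of $\cM$ has an {\bf essential singularity} if it does not belong to $\cK$.
\end{definition}

The ring of convergent power series is henselian, so $\cK$ is algebraically closed. By Lemma \ref{basic} we have $\cM_1\cap\cK=\cK_1$, and the field of constants of $\cM$ is $\Cp$.

\subsection{The coefficient field}
Let $\cP:=\bigcup_e\Qb((t^{1/e}))$ be the field of formal Puiseux series.

\begin{definition}
We denote by $k$ the set of elements of $\cP$ that are {\bf differentially algebraic}, i.e., satisfy a non-trivial algebraic differential equation over $\Qb(t)$.
\end{definition}

\begin{remark}\label{closed}
The set $k$ is a differential field with constants $\Qb$. It contains every $\delta$-stable subfield of $\cP$ that is an extension of $k$ of finite transcendence degree. In particular $k$ is algebraically closed.
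\end{remark}

\begin{theorem}\label{ss}
(Sibuya--Sperber \cite{SS81}). A differentially algebraic series in $\Qb[[t]]$ has a positive $p$-adic radius of convergence.
\end{theorem}

Hence $k\subset\cK$. We also need the formal classification of linear systems; see \cite{Lev75} or \cite[Thm. 3.1]{PS03}.

\begin{theorem}\label{tl}
(Turrittin--Levelt). For every $M\in\textup{Mat}_n(\cP)$ there is $g\in\textup{GL}_n(\cP)$ such that $g^{-1}Mg-g^{-1}\delta g$ is in Jordan form, with diagonal entries in $\Qb[t^{-1/e}]$ for some $e$.
\end{theorem}

\begin{convention}\label{ramify}
Replacing $t$ by $t^{1/e}$ multiplies $\delta$ by $e$ and does not change $k,\cK,\cM$. So in an argument involving finitely many elements of $\cM$ we may, and will, assume that they lie in $\cM_1$.
\end{convention}

\subsection{Systems without movable singularities}
In this subsection $L$ is one of the fields $k,\cK$, and $L_0$ is its field of constants.

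\begin{definition}
A {\bf system without movable singularities} over $L$ is a smooth projective variety $Y/L$ together with a derivation $\delta_Y$ of the sheaf $\cO_Y$ extending $\delta$. A {\bf solution} in $\cM$ is a point $s\in Y(\cM)$ such that $(\delta_Yh)(s)=\delta(h(s))$ for all functions $h$ regular at $s$.
\end{definition}

\begin{theorem}\label{descent}
(Buium \cite[Ch. II]{Bu86}). For every such system there is a smooth projective variety $Y_0/L_0$ with $Y\simeq Y_0\otimes_{L_0}L$.
\end{theorem}

Let $G$ be the identity component of the automorphism group of $Y_0$. It is an algebraic group, and its action identifies $\Lie G$ with the space of vector fields on $Y_0$. The difference $\xi:=\delta_Y-1\otimes\delta$ is $L$-linear, so $\xi\in\Lie G\otimes L$. A point $s\in Y_0(\cM)$ has a velocity $\delta s$, namely the tangent vector $h\mapsto\delta(h(s))$. It is a solution if and only if
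\begin{equation}\label{lie}
\delta s=\xi(s).
\end{equation}

For a point $g$ of an algebraic group over $L_0$, with values in a differential field, we denote by $\ell\delta g:=\delta g\cdot g^{-1}$ its {\bf logarithmic derivative}. On a commutative group $\ell\delta$ is a homomorphism. If $s$ satisfies (\ref{lie}) and $g\in G(L)$ then $s':=g^{-1}s$ satisfies
\begin{equation}\label{gauge}
\delta s'=\xi'(s'),\ \ \ \xi':=\textup{Ad}(g^{-1})(\xi-\ell\delta g).
\end{equation}

\section{Solutions of systems without movable singularities}

\subsection{Projective spaces}
The convergence of the normal form used in the next proof goes back, under a non-Liouville hypothesis on the exponents, to Baldassarri \cite{Bal82}.

\begin{proposition}\label{linear}
Let $M\in\textup{Mat}_n(k)$ and let $v\in\cM^n$ be a non-zero vector such that $\delta v-Mv\in\cM v$. Then the point of $\mathbb P^{n-1}(\cM)$ defined by $v$ belongs to $\mathbb P^{n-1}(\cK)$.
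\end{proposition}

{\it Proof}. Let $g$ be as in Theorem \ref{tl} and let $M'$ be the resulting Jordan matrix. We have $\delta g=Mg-gM'$, so the entries of $g$ generate a $\delta$-stable field over $k$. By Remark \ref{closed} and Theorem \ref{ss} they belong to $k\subset\cK$. Replacing $v$ by $g^{-1}v$ we may assume $M=M'$.

Write $\delta v=Mv+hv$ with $h\in\cM$. The coordinates $v_1,\ldots,v_m$ that belong to a Jordan block with diagonal entry $a$ satisfy
$$\delta v_j=(a+h)v_j+v_{j+1},\ \ \ v_{m+1}:=0.$$
If $v_j$ is the last non-zero coordinate in the block and $j\geq2$ then $\delta(v_{j-1}/v_j)=1$. This contradicts Lemma \ref{basic} (4). So only the first coordinate of each block can be non-zero.

The ratio $w$ of two non-zero coordinates of $v$ therefore satisfies $\delta w/w=a-a'$, for two diagonal entries $a,a'$. The right hand side has no poles near $0$, so $w$ has neither zeros nor poles near $0$. By Lemma \ref{basic} (3) we get $w\in\cK$.\qed

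\subsection{Abelian varieties}
We first separate off the essential singularity. No arithmetic assumption is needed for this. The estimate at the beginning of the proof is the usual one for pull-backs of differentials; cf. \cite{CR04}.

\begin{lemma}\label{split}
Let $A$ be an abelian variety over $\Cp$ and let $\varphi\in A(\cM_1)$ be such that $\eta:=\ell\delta\varphi$ belongs to $\Lie A\otimes\cK_1$. Then $\eta$ has no pole at $t=0$ and
$$\varphi=\psi+\lambda,$$
where $\psi\in A(\cK_1)$ and $\lambda:\Gm\rightarrow A$ is an analytic homomorphism with $\ell\delta\lambda=\eta(0)$.
\end{lemma}

{\it Proof}. Embed $A$ in $\mathbb P^N$ and let $\omega$ be an invariant $1$-form. On the chart $X_i\neq0$ write
$$\omega=\sum_jg_{ij}\,d(X_j/X_i),$$
where the $g_{ij}$ are polynomials in the affine coordinates. Let $x=(x_j)$ represent $\varphi$. Given $r$, choose $i$ with $|x_i|_r=|x|_r$. Then $|x_j/x_i|_r\leq1$, hence $|\delta(x_j/x_i)|_r\leq1$, for all $j$. So $|\langle\omega,\eta\rangle|_r$ is bounded independently of $r$, and we may write $\eta=\sum_{n\geq0}\eta_nt^n$.

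The series $\psi_1:=\exp_A(\sum_{n\geq1}\eta_nt^n/n)$ converges on a disc around $0$. The map $\varphi_1:=\varphi-\psi_1$ is analytic on some punctured disc $0<|t|\leq\rho$ and satisfies $\ell\delta\varphi_1=\eta_0$. Fix $c$ with $0<|c|<1$. The map $\varphi_1(ct)-\varphi_1(t)$ has logarithmic derivative $0$, so it is a constant $b\in A(\Cp)$. The maps
$$\varphi_1(c^nt)-nb,\ \ \ 0<|t|\leq\rho|c|^{-n},$$
extend one another as $n$ grows. They define an extension of $\varphi_1$ to $\Gm$, which still has logarithmic derivative $\eta_0$.

Set $\lambda:=\varphi_1-\varphi_1(1)$ and $\psi:=\psi_1+\varphi_1(1)$. For every $a\in\Cp^{\times}$ the map $\lambda(at)-\lambda(t)$ is constant, hence equal to $\lambda(a)$. So $\lambda$ is a homomorphism.\qed

\bigskip

For elliptic curves the next statement is equivalent to Bertrand's theorem \cite{Ber76}. We include a proof in any dimension, by the same method of auxiliary functions.

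\begin{proposition}\label{transc}
Let $A$ be an abelian variety over $\Qb$ and let $\lambda:\Gm\rightarrow A_{\Cp}$ be an analytic homomorphism whose logarithmic derivative is a $\Qb$-rational vector of $\Lie A$. Then $\lambda=0$.
\end{proposition}

{\it Proof}. Embed $A$ in $\mathbb P^N$ by a large power of a symmetric ample line bundle, in such a way that $X_0\neq0$ at the origin. The embedding is projectively normal, so multiplication by $2$ is given by a vector $\Phi$ of quartic forms without common zero on $A$. Let $x=(x_0,\ldots,x_N)$ be analytic functions on $\Gm$, without common zero, representing $\lambda$. Below $c_1,c_2,\ldots$ are positive constants that depend only on these data.

We first bound the growth of $x$. The vectors $x(t^2)$ and $\Phi(x(t))$ are proportional and vanish nowhere. So their ratio is a unit on $\Gm$, hence a monomial. Set
$$\gamma(s):=\max_{|\log r|\leq s}\log^+|x|_r.$$
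We get $\gamma(2s)\leq4\gamma(s)+c_1s$ for $s\geq1$. By iteration $\gamma(2^n)\leq4^n(\gamma(1)+c_1)$, and so
\begin{equation}\label{growth}
\log|x|_r\leq c_2(1+(\log r)^2)\ \ \ \textup{for all}\ \ r>0.
\end{equation}

Next put $f_j:=x_j/x_0$. An invariant vector field is regular on the chart $X_0\neq0$. So there is a number field $F$ that contains all $f_j(1)$ and is such that the ring $F[t^{-1},f_1,\ldots,f_N]$ is stable under $d/dt$. Fix $j$ and write $f_j=\sum_ib_i(t-1)^i$. By the standard estimate for derivatives in such a ring \cite[Ch. III]{La66}, for every $m\geq2$ there is a positive integer $d_m$ such that
\begin{equation}\label{size}
d_m,\ d_mb_0,\ldots,d_mb_m\ \ \textup{are algebraic integers of house}\ \leq e^{c_3m\log m}.
\end{equation}

Let $n$ be large. We look for polynomials $U,V$ in $t-1$ of degree $<2n$, not both zero, whose coefficients are integers of $F$, such that $U+Vf_j$ vanishes to order at least $3n$ at $t=1$. This is a system of $3n$ linear equations in $4n$ unknowns. By (\ref{size}) and Siegel's Lemma \cite[Ch. I]{La66} it has a solution with coefficients of house at most $e^{c_4n\log n}$.

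Assume $U+Vf_j\neq0$. Let $m\geq3n$ be its order at $t=1$ and let $\beta$ be its leading Taylor coefficient. Then $d_m\beta$ is a non-zero integer of $F$ of house at most $e^{c_5m\log m}$. Taking its norm to $\mathbb Q$ we get
\begin{equation}\label{lower}
|\beta|\geq|d_m\beta|\geq e^{-c_6m\log m}.
\end{equation}
On the other hand $W:=(Ux_0+Vx_j)/(t-1)^m$ is analytic on $\Gm$ and $W(1)=\beta x_0(1)$. For $R>1$ we have
$$|W|_R\leq R^{2n-m}|x|_R\leq R^{-m/3}|x|_R,\ \ \ |W|_{1/R}\leq|x|_{1/R}.$$
By convexity $|W(1)|^2\leq|W|_1^2\leq|W|_R|W|_{1/R}$. Taking $\log R=\sqrt m$ and using (\ref{growth}) we get
$$\log|\beta x_0(1)|\leq-\frac{1}{6}m^{3/2}+c_2(1+m).$$
For $n$ large this contradicts (\ref{lower}).

Hence $U+Vf_j=0$. Then $V\neq0$ and $f_j$ is a rational function. As this holds for all $j$, the map $\lambda$ is a rational map from $\mathbb P^1$ to $A_{\Cp}$. So it is constant.\qed

\subsection{The general case}
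We recall two facts about a smooth projective variety $Y_0$ and the identity component $G$ of its automorphism group.

1) Let $a:Y_0\rightarrow A$ be an Albanese morphism. There is a homomorphism $\alpha:G\rightarrow A$ with $a(gy)=\alpha(g)+a(y)$, and the kernel of $\alpha$ is affine. This is the theorem of Nishi and Matsumura \cite{Mts63}.

2) For every connected affine subgroup $H\subset G$ there is an $H$-equivariant embedding of $Y_0$ into the projective space of a representation of $H$; see \cite[Ch. 1, \S3]{GIT}.

\medskip

{\it Proof of Theorem \ref{fuchs}}. By Theorem \ref{descent} we may assume that the solution is a point $s\in Y_0(\cM)$ satisfying (\ref{lie}), with $Y_0$ defined over $\Qb$ and $\xi\in\Lie G\otimes k$. Let $B:=\alpha(G)$, an abelian subvariety of $A$, and let $H$ be the identity component of $\ker\alpha$.

The point $\varphi:=a(s)$ of $A$ has logarithmic derivative
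$$\eta=d\alpha(\xi)\in\Lie B\otimes k.$$
By Lemma \ref{split} we have $\eta=\sum_{n\geq0}\eta_nt^n$, and $\eta_0$ is the logarithmic derivative of an analytic homomorphism $\Gm\rightarrow A_{\Cp}$. The vectors $\eta_n$ are $\Qb$-rational, so Proposition \ref{transc} gives $\eta_0=0$.

Therefore the point
$$\psi:=\exp_B\left(\sum_{n\geq1}\eta_nt^n/n\right)\in B(\Qb[[t]])$$
satisfies $\ell\delta\psi=\eta$. Its affine coordinates generate a $\delta$-stable field over $k$, so $\psi\in B(k)$ by Remark \ref{closed}. Since $k$ is algebraically closed there is $g\in G(k)$ with $\alpha(g)=\psi$.

Let $s'=g^{-1}s$ and let $\xi'$ be as in (\ref{gauge}). Then $d\alpha(\xi')=\eta-\ell\delta\psi=0$, so $\xi'\in\Lie H\otimes k$. Embed $Y_0$ in $\mathbb P^{n-1}$ equivariantly for $H$. Then $\xi'$ acts by a matrix $M\in\textup{Mat}_n(k)$. For a vector $v$ representing $s'$ the equation $\delta s'=\xi'(s')$ says that $\delta v-Mv\in\cM v$. By Proposition \ref{linear} we get $s'\in Y_0(\cK)$, and hence $s=gs'\in Y_0(\cK)$.\qed

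\section{First order equations}

\subsection{The Fuchs condition}
Let $L$ be one of the fields $k,\cK$. Let $f\in\cM\setminus\cK$ satisfy $P(f,\delta f)=0$ for a non-zero polynomial $P$ over $L$. Since $\cK$ is algebraically closed, $f$ is transcendental over $L$. So
$$\Omega:=L(f,\delta f)\subset\cM$$
is a function field in one variable over $L$. Differentiating the minimal equation of $\delta f$ over $L(f)$ shows that $\delta\Omega\subset\Omega$. Let $Y/L$ be the smooth projective curve with function field $\Omega$. The following is a local $p$-adic form of Malmquist's theorem; cf. \cite{Ere82} for the complex case.

\begin{proposition}\label{malm}
The derivation $\delta$ preserves all local rings of $Y$. Hence $Y$ is a system without movable singularities, and the inclusion $\Omega\subset\cM$ is a solution.
\end{proposition}

{\it Proof}. Let $v$ be the valuation attached to a closed point of $Y$, let $\cO_v$ be its ring, and let $\pi$ be a uniformizer. On $\Omega\subset L((\pi))$ we have
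\begin{equation}\label{chain}
\delta=\delta^0+(\delta\pi)\frac{d}{d\pi},
\end{equation}
where $\delta^0$ acts on coefficients; indeed the two sides are derivations that agree on $L(\pi)$. So it is enough to prove that $v(\delta\pi)\geq0$.

Assume $v(\delta\pi)<0$. Choose $x\in\Omega\setminus L$ whose only pole on $Y$ is at $v$, and put $n:=-v(x)$. We will show that $x\in\cK$. As $\Omega$ is algebraic over $L(x)$ this gives $f\in\cK$, a contradiction.

First we claim that $x$, viewed as a function of $t$, has no poles near $0$. The ring $\cO_v$ is the integral closure in $\Omega$ of the localization of $L[1/x]$ at the ideal $(1/x)$. An element of this localization can be written $a(1/x)/b(1/x)$, with $a,b$ polynomials over $L$ and $b(0)=1$. So it is holomorphic at every pole $t_0\neq0$ of $x$ that is close enough to $0$. By integrality the same holds for any given element of $\cO_v$. We apply this to the two elements
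$$u:=x\pi^n,\ \ \ w:=\frac{1}{\pi\cdot\delta\pi}.$$
At such a pole $t_0$ the function $\pi^n=u/x$ vanishes. So $\pi$ vanishes at $t_0$ and $\delta\pi$ is holomorphic there. Then $1=w\cdot\pi\cdot\delta\pi$ vanishes at $t_0$, which is absurd. This proves the claim.

Next put $y:=\delta x/x$. By (\ref{chain}) we have $v(y)=v(\delta\pi)-1<0$. Thus every pole of $x$ on $Y$ is a pole of $y$, and $x$ is integral over $L[y]$:
$$x^m+b_1(y)x^{m-1}+\ldots+b_m(y)=0,$$
with $b_i$ polynomials over $L$. By Lemma \ref{basic} (1) we have $|y|_r\leq1$. Since $L\subset\cK$ there is $N$ such that, for small $r$,
$$|x|_r\leq\max_i|b_i(y)|_r^{1/i}\leq r^{-N}.$$
Lemma \ref{basic} (2) now gives $x\in\cK$.\qed

\subsection{Algebraic coefficients}

\begin{theorem}\label{local}
Let $P$ be a non-zero polynomial in two variables over $k$. Every $f\in\cM$ with $P(f,\delta f)=0$ belongs to $\cK$.
\end{theorem}

{\it Proof}. Assume $f\notin\cK$. By Proposition \ref{malm}, with $L=k$, the inclusion $\Omega\subset\cM$ is a solution of a system without movable singularities over $k$. By Theorem \ref{fuchs} we get $\Omega\subset\cK$, a contradiction.\qed

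\bigskip

{\it Proof of Theorem \ref{main}}. With $t=1/z$ we have $f'=-t\,\delta f$. So the germ of $f$ at infinity satisfies a non-trivial first order equation over $\Qb(t)\subset k$. By Theorem \ref{local} it belongs to $\cM_1\cap\cK=\cK_1$. Hence $f$ has finitely many poles. After multiplication by a polynomial it becomes an entire function of polynomial growth, that is, a polynomial.\qed

\begin{remark}
One may also take $t=z-z_0$ with $z_0\in\Qb$. So Theorem \ref{main} remains true for functions that are meromorphic on the complement of a finite set of algebraic points.
\end{remark}

\subsection{Arbitrary coefficients}
For $0<|q|<1$ let $\mathcal E_{q,e}\subset\cM_e$ be the field of all $h(t^{1/e})$, where $h$ is meromorphic on $\Gm$ and $h(qu)=h(u)$. By Tate's theory \cite{Ta95} it is the function field of an elliptic curve over $\Cp$. It is clearly $\delta$-stable.

\begin{theorem}\label{classif}
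An element $f\in\cM\setminus\cK$ satisfies a non-trivial first order algebraic differential equation over $\cK$ if and only if one of the following holds.

1) $f\in\cK(y)$, where $y\in\cM$ satisfies a Riccati equation $\delta y=a_0+a_1y+a_2y^2$ with $a_i\in\cK$.

2) $f$ belongs to the compositum $\cK\cdot\mathcal E_{q,e}$ for some $q$ and $e$.
\end{theorem}

{\it Proof}. The fields in (1) and (2) are $\delta$-stable and have transcendence degree at most one over $\cK$. This proves the `if' part.

Conversely, apply Proposition \ref{malm} and Theorem \ref{descent} with $L=\cK$. We get a curve $Y_0/\Cp$ and a point $s\in Y_0(\cM)$ that satisfies (\ref{lie}) and whose coordinates generate $\Omega$ over $\cK$. If $Y_0=\mathbb P^1$ then (\ref{lie}) is a Riccati equation and (1) holds. If $Y_0$ has genus at least $2$ then $\xi=0$; so $s\in Y_0(\Cp)$, which is impossible.

If $Y_0$ is an elliptic curve write $s=\psi+\lambda$ as in Lemma \ref{split}. Then $\Omega$ is generated over $\cK$ by the coordinates of $\lambda$, so one of these coordinates is not a rational function of $t$. This coordinate has infinitely many zeros or poles on $\Gm$. So $\lambda$ has an infinite fiber, hence an infinite kernel. The kernel has only finitely many points on the circle $|t|=1$, so it contains some $q$ with $|q|<1$. The coordinates of $\lambda$ are invariant under $t\mapsto qt$. In view of Convention \ref{ramify} this gives (2).\qed

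\section{Solutions with an essential singularity}

We show that both cases in Theorem \ref{classif} occur.

\subsection{Tate's functions on the affine line}
The point of the construction is that the quotient of $\Gm$ by the involution $u\mapsto u^{-1}$ is the affine line.

\medskip

{\it Proof of Theorem \ref{sharp}}. For $0<|q|<1$ consider Tate's function \cite{Ta95}
$$\wp(u):=\frac{1}{12}+\sum_{n\in\mathbb Z}\frac{q^nu}{(1-q^nu)^2}-2\sum_{n\geq1}\frac{q^n}{(1-q^n)^2}.$$
It is meromorphic on $\Gm$, with double poles at the points of $q^{\mathbb Z}$. It satisfies $\wp(u^{-1})=\wp(u)$ and
$$\left(u\frac{d\wp}{du}\right)^2=4\wp^3-g_2\wp-g_3,\ \ \ g_2=\frac{E_4(q)}{12},\ \ g_3=-\frac{E_6(q)}{216},$$
where $E_4,E_6$ are the normalized Eisenstein series.

Put $z:=u+u^{-1}$. Each $u^n+u^{-n}$, $n\geq1$, is a monic polynomial of degree $n$ in $z$ with integer coefficients. So an analytic function on $\Gm$ that is invariant under $u\mapsto u^{-1}$ is an entire function of $z$. This applies to
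$$\Theta(u):=(u-2+u^{-1})\prod_{n\geq1}(1-q^nu)^2(1-q^nu^{-1})^2$$
and to $\Theta\wp$. Hence $\wp(u)=h(z)$ with $h$ meromorphic on $\Cp$. The function $h$ has infinitely many poles, so it is transcendental. Since $(u\,dz/du)^2=z^2-4$ we have
\begin{equation}\label{tate}
(z^2-4)(h')^2=4h^3-g_2h-g_3.
\end{equation}

Now choose $q$ such that the Tate curve has $j$-invariant $1/p$. As this number is rational there are $a,b\in\mathbb Q$ and $\mu\in\Cp^{\times}$ with $g_2=\mu^2a$ and $g_3=\mu^3b$. Then $f:=h/\mu$ satisfies (\ref{counter}) with $C(y)=4y^3-ay-b$. Taking the logarithmic derivative of (\ref{counter}) eliminates $\mu$ and gives
$$2(z^2-4)C(f)f''+2zC(f)f'=(z^2-4)C'(f)(f')^2.$$
This equation has coefficients in $\mathbb Q$.\qed

\begin{remark}
Applied to (\ref{tate}), Theorem \ref{main} says that $E_4(q)$ and $E_6(q)$ are never both algebraic. This is Bertrand's theorem \cite{Ber76}. So a transcendence statement is unavoidable in Theorem \ref{main}, even for Yosida's equation.
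\end{remark}

\subsection{Riccati equations}
As in the linear examples mentioned in the Introduction, the mechanism here is an exponent that is extremely well approximated by integers.

\begin{proposition}\label{riccati}
There is a Riccati equation with coefficients analytic on the disc $|t|\leq1$ that has a solution in $\cM_1\setminus\cK$.
\end{proposition}

{\it Proof}. Let $a_j=c_jt^{m_j}$, $j\geq1$, where $c_j\in\Cp$, $|c_j|>1$, and the $m_j$ are positive integers. Define polynomials $u_j,v_j$ by
$$u_j=a_ju_{j-1}+u_{j-2},\ \ \ v_j=a_jv_{j-1}+v_{j-2},$$
with $u_0=v_{-1}=1$ and $u_{-1}=v_0=0$. So $y_j:=u_j/v_j$ is the continued fraction $[a_1,\ldots,a_j]$. For $\sigma\in\mathbb Z_p$ consider the equations
$$(E_j)\ \ \ \ \delta y=-\sigma y+\sum_{i=1}^j(\sigma-(-1)^im_i)\,a_i\,(v_{i-1}y-u_{i-1})^2.$$

We claim that the substitution $y=[a_1,\ldots,a_{j-1},w_j]$ turns $(E_{j-1})$ into $\delta w_j=(-1)^j\sigma w_j$. This is clear for $j=1$. Assume it for some $j$. Since
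$$\partial y/\partial w_j=(-1)^{j-1}(v_{j-1}y-u_{j-1})^2,$$
the same substitution turns $(E_j)$ into
$$\delta(w_j-a_j)=(-1)^j\sigma(w_j-a_j).$$
Putting $w_j=a_j+1/w_{j+1}$ gives the claim for $j+1$. Putting $w_j=a_j$ shows that $y_j$ is a solution of $(E_j)$.

We now choose the data recursively, together with radii $\rho_j<1/j$ and discs $\mathbb Z_p=D_0\supset D_1\supset\ldots$. At step $j$ we do the following.

\smallskip

i) Choose $m_j$ with $(-1)^jm_j\in D_{j-1}$.

\smallskip

ii) Choose $|c_j|$ so large that $|a_j|_{1/j}>j$ and $|y_j-y_{j-1}|_{\rho_i}\leq1/p$ for all $i<j$. This is possible because $y_j-y_{j-1}=\pm1/(v_jv_{j-1})$ for $j\geq2$.

\smallskip

iii) Choose $\rho_j$ such that $|y_j|_{\rho_j}\leq1/p$ if $j$ is odd and $|y_j|_{\rho_j}\geq p$ if $j$ is even. This is possible because at $t=0$ the function $y_j$ has a zero for $j$ odd and a pole for $j$ even.

\smallskip

iv) Choose a disc $D_j\subset D_{j-1}$ around $(-1)^jm_j$ so small that, for $\sigma\in D_j$, the term $i=j$ in $(E_j)$ has coefficients of norm $|\ |_1\leq p^{-j}$.

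\smallskip

Take $\sigma\in\bigcap_jD_j$. By (iv) the equations $(E_j)$ converge to a Riccati equation $(E)$ with coefficients analytic on $|t|\leq1$.

For $j\geq2$ the sequences $u_j/(a_1\cdots a_j)$ and $v_j/(a_1\cdots a_j)$ satisfy the recursion
$$X_j=X_{j-1}+X_{j-2}/(a_ja_{j-1}).$$
By (ii) we have $|a_j|_r\rightarrow\infty$ for every $r>0$, so both sequences converge to analytic functions on $\Gm$. The second limit is non-zero, because all terms with $j\geq1$ have the same norm $|1/a_1|_1$. Hence $y_j$ converges, for all norms $|\ |_r$, to a meromorphic function $y$ on $\Gm$. By Lemma \ref{basic} (1), whose proof applies here for every $r$, the derivation $\delta$ is continuous for these norms. So $y$ is a solution of $(E)$.

By (ii) and (iii) we have $|y|_{\rho_j}\leq1/p$ for $j$ odd and $|y|_{\rho_j}\geq p$ for $j$ even. For an element of $\cK_1$ the norm $|\ |_r$ is a monotone function of $r$ when $r$ is small. So $y\notin\cK$.\qed

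\end{document}
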